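\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\stf}[2]{\genfrac[]{0pt}{}{#1}{#2}}
\newcommand{\sts}[2]{\genfrac\{\}{0pt}{}{#1}{#2}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Counting repeated values of Stirling numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that an integer $t\geq 2$ occurs $O(\sqrt{\log t})$ times among the Stirling numbers of either kind.
This saves a power over the bound $O(\log t/\log\log t)$ of Bazs\'o--Mez\H{o}--Pint\'er--Tengely for the Stirling analogue of Singmaster's problem.
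Outside a thin region along the diagonal of the triangle we obtain $O_\varepsilon((\log t)^\varepsilon)$.
The proof combines holomorphic parametrizations of the level curves with auxiliary polynomials.
\end{abstract}

\maketitle

\section{Introduction}

Singmaster~\cite{Singmaster} conjectured that the number of occurrences of an integer $t\geq 2$ in Pascal's triangle is bounded independently of $t$.
For the two triangles of Stirling numbers, the best bound of which we are aware is the following.

\begin{theorem}[{Bazs\'o--Mez\H{o}--Pint\'er--Tengely~\cite{BMPT}}]\label{thm:old}
For $i=1,2$ and every integer $t\geq 3$ we have
\[
M_i(t)\ll \frac{\log t}{\log\log t}.
\]
\end{theorem}

Here
\[
M_1(t)=\#\Big\{(n,k) : \stf{n}{k}=t\Big\},\qquad M_2(t)=\#\Big\{(n,k) : \sts{n}{k}=t\Big\},
\]
where $\stf{n}{k}$ counts the permutations of $n$ letters with $k$ cycles and $\sts{n}{k}$ counts the partitions of $n$ letters into $k$ blocks.
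Repetitions do occur, for instance $\stf{6}{1}=\stf{16}{15}=120$ and $\sts{14}{11}=\sts{364}{363}=66066$.
It is checked in~\cite{BMPT} that $M_i(t)\leq 2$ for $2\leq t\leq 10^5$, and it is suggested there that $M_2$ may be bounded.
Equal values in fixed columns had been studied earlier by Ferenczik--Pint\'er--Porv\'azsnyik~\cite{FPP}.

Theorem~\ref{thm:old} is the counterpart of the bound of Abbott--Erd\H{o}s--Hanson~\cite{AEH} for binomial coefficients.
Kane~\cite{Kane} saved further powers of $\log\log t$ in that problem by viewing the occurrences of $t$ as lattice points on an analytic curve, a point of view which we share.
Matom\"aki--Radziwi\l\l--Shao--Tao--Ter\"av\"ainen~\cite{MRSTT} proved Singmaster's conjecture in the region $\min(k,n-k)\geq \exp((\log n)^{2/3+\varepsilon})$.
For Stirling numbers, lattice points near curves were used by Canfield--Pomerance~\cite{CP} to count the rows whose maximum is attained twice.

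In this note we improve Theorem~\ref{thm:old} by a power of $\log t$.
We do not prove that $M_i$ is bounded, and that question remains open.

\subsection*{Main results}
Our first result concerns the whole triangle.

\begin{theorem}\label{thm:main}
For $i=1,2$ and every integer $t\geq 2$ we have
\[
M_i(t)\ll \sqrt{\log t}.
\]
\end{theorem}

The exponent $1/2$ comes only from very distant rows.
Write $M_i(t;N)$ for the number of pairs $(n,k)$ counted by $M_i(t)$ which have $n\leq N$.

\begin{theorem}\label{thm:rows}
For $i=1,2$, every $\varepsilon>0$ and all $t,N\geq 3$ we have
\[
M_i(t;N)\ll_\varepsilon (\log N)(\log\log t)^2+(\log t)^{\varepsilon}.
\]
\end{theorem}

For example, fix $a>0$.
By~\eqref{eq:size} below, an occurrence of $t$ with $n-k\geq(\log n)^a$ has $\log n\ll_a(\log t)^{1/(a+1)}$, so there are $O_{a,\varepsilon}((\log t)^{1/(a+1)+\varepsilon})$ of these.
In particular $t$ occurs only $O_{a,\varepsilon}((\log t)^\varepsilon)$ times with $n-k\geq\exp((\log n)^a)$.

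\subsection*{Proof strategy}
Put $m=n-k$ and $T=\log t$.
\begin{enumerate}
\item The occurrences of $t$ fall into a small number of scales, and we parametrize the level curve separately on a disc at each scale.
Restricting attention to the logarithmically many scales which contain points is a device also found in Binyamini--Novikov--Zak~\cite{BNZ} and Vermeulen~\cite{Vermeulen}.
\item When $k$ exceeds a large power of $T$, an exact formula expresses $k$ as a holomorphic function of $m$; see Lemma~\ref{lem:param.diag}.
For smaller $k$ the saddle point method gives a holomorphic curve passing extremely close to the occurrences; see Lemma~\ref{lem:param.bulk}.
\item Following Bombieri--Pila~\cite{BP}, we place the lattice points on auxiliary algebraic curves.
As in Masser's variant~\cite{Masser} of their method, we keep control of the coefficients of these curves.
\item It remains to bound the number of points on one auxiliary curve.
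For large $k$ we use the rapid growth of $k$ as $m\to 0$, in the spirit of the zero estimates of Boxall--Jones~\cite{BJ}.
For smaller $k$ we show that, in suitable projective coordinates, the level curves converge to transcendental curves.
\end{enumerate}

\section{Preliminaries}

We treat the two kinds together.
Let $A(k,m)$ denote $\stf{k+m}{k}$ or $\sts{k+m}{k}$, and accordingly let $\varphi$ denote
\[
\varphi_1(z)=\frac{-\log(1-z)}{z}=\int_0^1\frac{du}{1-uz}
\quad\text{or}\quad
\varphi_2(z)=\frac{e^z-1}{z}=\int_0^1e^{uz}\,du .
\]
Both functions have positive Taylor coefficients and begin with $1+z/2$.
The exponential generating functions of the Stirling numbers give
\begin{equation}\label{eq:gf}
A(k,m)=\frac{(k+m)!}{k!}\,[z^m]\varphi(z)^k .
\end{equation}
Throughout, $T=\log t$.
We call a holomorphic function \emph{real} if it takes real values at real points.

\begin{definition}
A \emph{solution} is a pair of integers $k\geq2$, $m\geq1$ with $A(k,m)=t$.
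\end{definition}

This omits at most one occurrence of $t$, since $A(k,0)=1$ and $A(1,m)$ equals $m!$ or $1$.

The number $A(k,m)$ is the $m$-th elementary symmetric function of $1,\ldots,k+m-1$ for the first kind, and the $m$-th complete symmetric function of $1,\ldots,k$ for the second kind.
Hence $k^m\leq A(k,m)\leq (k+m)^{2m}$, and every solution satisfies
\begin{equation}\label{eq:size}
m\log k\leq T\leq 2m\log(k+m).
\end{equation}
In particular $m<2T$.
We also have the recurrence $A(k,m)=A(k-1,m)+rA(k,m-1)$, with $r=k+m-1$ or $r=k$.
So $A$ is strictly increasing in each variable for $k\geq2$ and $m\geq1$.
Distinct solutions therefore have distinct $k$, distinct $m$ and distinct $k/m$.
There are fewer than $2T$ solutions, so we may always assume that $T$ is large.

Our auxiliary polynomials come from the box principle, applied to Taylor coefficients as in Waldschmidt~\cite{Waldschmidt}.

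\begin{lemma}[Auxiliary function]\label{lem:aux}
Let $f_1,\ldots,f_D$ be real holomorphic functions on a disc $|z-z_0|<r$ with $z_0\in\RR$, all bounded by $B\geq\max(D,17)$.
Let $0<\theta\leq1/2$ satisfy $\theta^{\lfloor D/4\rfloor}\leq B^{-4}$.
Then there are integers $b_1,\ldots,b_D$, not all zero, such that $|b_l|\leq B$ and
\[
\Big|\sum_l b_lf_l(z)\Big|\leq\frac12\qquad\text{for }|z-z_0|\leq\theta r .
\]
\end{lemma}

\begin{proof}
We may assume that $z_0=0$ and $r=1$.
Put $J=\lfloor D/4\rfloor$.
If $|b_l|\leq B$ for all $l$, then the Taylor coefficients of $\sum b_lf_l$ lie in $[-B^3,B^3]$.
This interval is covered by at most $B^4$ intervals of length $1/8$, and there are more than $B^D\geq B^{4J}$ integer vectors with $0\leq b_l\leq B$.
So the difference of two of these vectors gives a function whose first $J$ Taylor coefficients have modulus at most $1/8$.
For $|z|\leq\theta$ this function is bounded by $1/4+2B^3\theta^J\leq1/2$.
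\end{proof}

\section{Parametrizations}

We begin with the solutions for which $k$ is much larger than $m$.
Write $(x)_j=x(x-1)\cdots(x-j+1)$.

\begin{lemma}\label{lem:Theta}
There is a polynomial $\Theta\in\RR[m,u]$, depending on $T$, such that $\Theta(0,u)=1$,
\[
A(k,m)=\frac{k^{2m}}{2^m\,m!}\,\Theta(m,1/k)
\]
for all integers $k\geq1$ and $0\leq m\leq T$, and $\Theta(m,u)=1+O(T^{-1/2})$ for all complex $m,u$ with $|m|\leq T$ and $|u|\leq T^{-3}$.
\end{lemma}

\begin{proof}
Write $\log\varphi(z)=z/2+\psi(z)$, so that $\psi(z)=O(z^2)$.
Then $a_j(k)=[z^j]e^{k\psi(z)}$ is a polynomial in $k$ of degree at most $j/2$.
Define polynomials
\begin{align*}
\Theta_1(m,u)&=\sum_{0\leq j\leq T}(m)_j\,(2u)^j\,a_j(1/u),\\
\Theta_2(m,u)&=\sum_{0\leq j\leq T}(m+1)_j\,u^j\,[z^j]\varphi_1(z)^{m+1-j}.
\end{align*}
Let $0\leq m\leq T$ be an integer.
Multiplying the series of $e^{kz/2}$ and $e^{k\psi(z)}$ gives
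\[
[z^m]\varphi(z)^k=\frac{(k/2)^m}{m!}\,\Theta_1(m,1/k).
\]
In $\Theta_2$ the terms with $j>m$ vanish, so by~\eqref{eq:gf} for the first kind
\[
\Theta_2(m,u)=\sum_{j=0}^m\stf{m+1}{m+1-j}u^j=\prod_{l=1}^m(1+lu).
\]
Thus $(k+m)!/k!=k^m\Theta_2(m,1/k)$, and $\Theta=\Theta_1\Theta_2$ satisfies both identities.

Now let $|m|\leq T$ and $0<|u|\leq T^{-3}$.
Cauchy's estimate on $|z|=|u|^{1/2}$ gives $a_j(1/u)\ll|u|^{-j/2}$, so the $j$-th term of $\Theta_1$ is $O((4T^{-1/2})^j)$.
Cauchy's estimate on $|z|=1/T$ gives $[z^j]\varphi_1(z)^{m+1-j}\ll T^j$, so the $j$-th term of $\Theta_2$ is $O((3/T)^j)$.
Both terms with $j=0$ equal $1$, and the bound follows.
\end{proof}

For $M\geq1$ let $\cD_M$ be the disc $|m-M|<M$.
Equivalently, $\cD_M$ is given by $\Re(M/m)>1/2$.

\begin{lemma}\label{lem:param.diag}
There is an absolute constant $C_0$ with the following property.
If $M\geq1$ and $L=T/M\geq C_0\log T$, then there is a real holomorphic function $w$ on $\cD_M$ such that
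\begin{enumerate}
\item $k=e^{w(m)}$ for every solution with $M/2<m\leq M$,
\item $\Re w\geq0$ on $\cD_M$,
\item $|w(m)|\leq3L$ for $|m-3M/4|<M/2$, and
\item $w(m)\geq T/(2m)-1$ for all integers $1\leq m\leq M$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:Theta} the function $\vartheta(m,u)=(\log\Theta(m,u))/(2m)$ is holomorphic for $|m|\leq T$ and $|u|\leq T^{-3}$.
The maximum principle in $m$ gives $|\vartheta|<1$ there.
On $\cD_M$ we have $|m|\leq T$, and we put
\[
w_0(m)=\frac{T+m\log2+\log\Gamma(m+1)}{2m}=\frac{T}{2m}+O(\log T).
\]
Since $\Re(T/(2m))>L/4$, we get $\Re w_0\geq3\log T+1$ when $C_0$ is large.
By Rouch\'e's theorem the equation
\begin{equation}\label{eq:w}
w=w_0(m)-\vartheta(m,e^{-w})
\end{equation}
has exactly one root $w(m)$ with $|w-w_0(m)|<1$.
This root is a real holomorphic function of $m$, and (2), (3) and (4) follow from the formula for $w_0$.

For a solution with $M/2<m\leq M$ we have $\log(k+m)\geq L/2$ by~\eqref{eq:size}, and hence $k\geq T^3$.
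Lemma~\ref{lem:Theta} now shows that $\log k$ satisfies~\eqref{eq:w} and lies within distance $1$ of $w_0(m)$.
This proves (1).
\end{proof}

For the remaining solutions we apply the saddle point method to~\eqref{eq:gf}.
This is classical for real parameters, see for instance Temme~\cite{Temme}.
We need complex parameters and a very small error term, so we give the argument.

For $|\Im\tau|<3/2$ define
\begin{align*}
z(\tau)&=\frac{e^\tau}{1+e^\tau},& y(\tau)&=\log(1+e^\tau)&&\text{for the first kind},\\
z(\tau)&=e^\tau,& y(\tau)&=e^\tau&&\text{for the second kind}.
\end{align*}
In both cases $y'=z$.
Neither $z$ nor $\varphi(z)$ vanishes on the strip, so we have real holomorphic functions
\[
f=\log\varphi(z),\qquad g=\log z,\qquad h=g',\qquad \mu=\frac{f'}{g'}=\frac{z\varphi'(z)}{\varphi(z)}
\]
of $\tau$.
Explicitly,
\begin{equation}\label{eq:mu}
\begin{aligned}
h&=1-z,&1+\mu&=\frac{e^y-1}{y}&&\text{for the first kind},\\
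h&=1,&1+\mu&=\frac{y}{1-e^{-y}}&&\text{for the second kind},
\end{aligned}
\end{equation}
and in both cases $\log(1+\mu)+f=y$.
For real $\tau$, the numbers $\mu$ and $\mu'/h$ are the mean and variance of the distribution whose weights are proportional to the terms of the series $\varphi(z)$.
So $\mu'>0$ on $\RR$, and by~\eqref{eq:mu} the map $\mu\colon\RR\to(0,\infty)$ is a bijection.

For $\tau_0\in\RR$ and $|s|\leq1$ consider the rescaled functions
\[
\tilde\mu(s)=\frac{\mu(\tau_0+s)}{\mu(\tau_0)},\quad
\tilde h(s)=\frac{h(\tau_0+s)}{h(\tau_0)},\quad
\tilde y(s)=\frac{y(\tau_0+s)-y(\tau_0)}{y'(\tau_0)}.
\]
From~\eqref{eq:mu} we read off the uniform limits
\begin{equation}\label{eq:limits}
(\tilde\mu,\tilde h,\tilde y)\to
\begin{cases}
(e^s,\,e^{-s},\,s)&\text{as $\tau_0\to+\infty$, first kind},\\
(e^s,\,1,\,e^s-1)&\text{as $\tau_0\to+\infty$, second kind},\\
(e^s,\,1,\,e^s-1)&\text{as $\tau_0\to-\infty$, both kinds}.
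\end{cases}
\end{equation}
So these functions form a continuous family over the compact interval $[-\infty,+\infty]$.
In particular they are uniformly bounded, $\tilde\mu'(0)\asymp1$, and $\tilde\mu$ has a holomorphic inverse on a disc around $1$ which is independent of $\tau_0$.

For $v>0$ let $\tau$ be given by $\mu(\tau)=1/v$, and put
\[
G(v)=(1+v)\log(1+v)-v\log v-1+vf(\tau)-g(\tau).
\]
By the above, $G$ continues holomorphically to the discs $|v/v_0-1|<\delta_0$ for all $v_0>0$, with a fixed $\delta_0>0$.
Since $vf'(\tau)=g'(\tau)$, we have
\begin{equation}\label{eq:Gprime}
G'(v)=\log(1+1/v)+f(\tau)=y(\tau).
\end{equation}

To positive integers $k_0,m_0$ we attach $v_0,\tau_0,\rho,\lambda$ by
\[
v_0=k_0/m_0,\qquad\mu(\tau_0)=1/v_0,\qquad\rho=z(\tau_0),\qquad\lambda=m_0h(\tau_0).
\]
Then
\begin{equation}\label{eq:lambda}
\lambda\gg\frac{\min(k_0,m_0)}{\log(k_0+m_0)}.
\end{equation}
Indeed, $\lambda=m_0$ for the second kind.
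For the first kind $\lambda=m_0e^{-y}$ with $y=y(\tau_0)$, which suffices if $y\leq1$.
If $y>1$ then $m_0/k_0\asymp e^y/y$, so that $\lambda\asymp k_0/y$ and $y\ll\log(k_0+m_0)$.

\begin{lemma}[Holomorphic interpolation]\label{lem:saddle}
There are small absolute constants $\delta,c>0$ such that the following holds whenever $\lambda$ is sufficiently large.
On
\[
W=\{(k,m)\in\CC^2 : |k/k_0-1|<\delta,\ |m/m_0-1|<\delta\}
\]
there is a real holomorphic function $\Phi$ with
\[
\Phi(k,m)=m\log m+mG(k/m)+O(\log(k_0+m_0)),
\]
and $A(k,m)=e^{\Phi(k,m)}(1+O(m_0e^{-c\lambda}))$ at all integer points of $W$.
\end{lemma}

\begin{proof}
We choose a small constant $\delta_1>0$, and afterwards a constant $\delta\leq\delta_1^2$.
For $(k,m)\in W$ put $\Psi(s)=kf(\tau_0+s)-mg(\tau_0+s)$.
Then
\[
\Psi'(s)=\lambda\,\tilde h(s)\Big(\frac{k}{k_0}\tilde\mu(s)-\frac{m}{m_0}\Big).
\]
With $\sigma=\tilde\mu'(0)\asymp1$ it follows that for $|s|\leq1/2$
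\begin{equation}\label{eq:Psi}
\Psi''(s)=\lambda\big(\sigma+O(|s|+\delta)\big),\qquad\Psi'''(s)\ll\lambda .
\end{equation}
Moreover $\Psi'$ has a zero $s_*\ll\delta$, given by $\mu(\tau_0+s_*)=m/k$.

We compute $[z^m]\varphi(z)^k$ by Cauchy's formula on the circle $|z|=\rho$.
We have $g(\tau_0+s)-g(\tau_0)=h(\tau_0)(s+O(s^2))$.
So near $z=\rho$ the circle corresponds to a curve on which $\Re s\ll(\Im s)^2$.
Let $\mathcal C$ be the part of this curve with $|\Im s|\leq\delta_1$.
It corresponds to an arc $|\arg z|\leq\theta_0$ with $\theta_0\asymp\delta_1h(\tau_0)$, and this arc contributes
\[
I(k,m)=\frac1{2\pi i}\int_{\mathcal C}e^{\Psi(s)}h(\tau_0+s)\,ds .
\]
This is a real holomorphic function on $W$.

Replace $\mathcal C$ by the segment from $s_*-i\delta_1$ to $s_*+i\delta_1$, joined to the endpoints of $\mathcal C$ by segments of length $O(\delta_1^2)$.
On the new path $(s-s_*)^2$ has argument $\pi+O(\delta_1)$.
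So for small $\delta_1$ we get $\Re(\Psi(s)-\Psi(s_*))\leq-\sigma\lambda|s-s_*|^2/4$ from~\eqref{eq:Psi}.
Laplace's method now gives, uniformly on $W$,
\begin{equation}\label{eq:Laplace}
I(k,m)=\frac{h(\tau_0+s_*)\,e^{\Psi(s_*)}}{\sqrt{2\pi\Psi''(s_*)}}\big(1+O(\lambda^{-1/2})\big).
\end{equation}
As $1/m_0\leq h(\tau_0)\leq1$, the function $I$ has a real holomorphic logarithm equal to $\Psi(s_*)+O(\log(k_0+m_0))$.
Put
\[
\Phi(k,m)=\log\Gamma(k+m+1)-\log\Gamma(k+1)+\log I(k,m).
\]
The first assertion follows from Stirling's formula and the definition of $G$.

Now let $(k,m)\in W$ be an integer point, and let $z=\rho e^{i\theta}$ with $\theta_0\leq|\theta|\leq\pi$.
We claim that
\begin{equation}\label{eq:minor}
|\varphi(z)|^k\leq\varphi(\rho)^ke^{-c_1\lambda},
\end{equation}
where the positive constants $c_1,c_2,c_3$ in this proof depend only on $\delta_1$.
For the second kind, $\varphi$ is increasing on $\RR$ and $1/2\leq\varphi'/\varphi\leq1$ on $[0,\infty)$.
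Hence
\[
|\varphi(z)|\leq\varphi(\Re z)\leq\varphi(\rho)e^{-\rho(1-\cos\theta_0)/2},
\]
and also $k_0\rho\geq m_0=\lambda$.
This gives~\eqref{eq:minor}.
For the first kind, let $(1+\rho)/2\leq u\leq1$.
Then $1-u\rho\leq2(1-\rho)$, and since $\theta_0\asymp\delta_1(1-\rho)$ we find
\[
|1-uz|^2=(1-u\rho)^2+4u\rho\sin^2(\theta/2)\geq(1-u\rho)^2(1+c_2\rho).
\]
For the other $u\in[0,1]$ we use $|1-uz|\geq1-u\rho$.
Integrating over $u$ gives $|\varphi(z)|\leq\varphi(\rho)-c_3\rho$.
Since $\varphi'(\rho)\leq1/(1-\rho)$ we have $\lambda\leq k_0\rho/\varphi(\rho)$, and~\eqref{eq:minor} follows again.

So the rest of the circle contributes at most $e^{\Psi(0)-c_1\lambda}$.
By~\eqref{eq:Psi} we have $\Psi(0)-\Psi(s_*)\ll\delta^2\lambda$.
If $\delta$ is small enough, comparison with~\eqref{eq:Laplace} proves the second assertion with $c=c_1/2$.
\end{proof}

Call a quantity \emph{negligible} if it is $O_r(T^{-r})$ for every $r>0$.
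Let $\Delta$ be the disc $|x-1|<\delta/4$.
Near a solution $(k_0,m_0)$ we use the projective coordinates
\begin{equation}\label{eq:coords}
x=\frac{k}{v_0m},\qquad\xi=\frac{m_0}{m},\qquad\text{so that}\qquad k=\frac{k_0x}{\xi},\qquad m=\frac{m_0}{\xi}.
\end{equation}

\begin{lemma}\label{lem:param.bulk}
Fix $0<\varepsilon<1/2$ and $C\geq1$.
Let $t$ run through a sequence tending to infinity, and for each $t$ let $(k_0,m_0)$ be a solution with $T^\varepsilon\leq k_0\leq T^C$.
After passing to a subsequence, there is for each $t$ a real holomorphic function $\Xi$ on $\Delta$ with $|\Xi-1|<\delta/4$ such that the following hold.
\begin{enumerate}
\item If $(k,m)$ is a solution with $|k/k_0-1|,|m/m_0-1|\leq\delta/100$, and $(x,\xi)$ are its coordinates, then $\xi-\Xi(x)$ is negligible.
\item There are real numbers $\alpha_0,\alpha_1,\alpha_2$ depending on $t$, with $0<\alpha_2\leq T^{O(1)}$, such that $\alpha_0+\alpha_1x+\alpha_2\Xi(x)$ converges uniformly on $\Delta$ to a function which is not algebraic.
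\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:size} we have $m_0\gg T/\log T$, and $\Lambda=T/m_0\geq\varepsilon\log T$ tends to infinity.
By~\eqref{eq:lambda} we have $\lambda\gg T^\varepsilon/\log T$.
So Lemma~\ref{lem:saddle} applies, and $T-\Phi$ is negligible at all solutions in $W$.

Put $\beta=v_0y(\tau_0)$ and $\kappa=v_0y'(\tau_0)=\varphi(\rho)/\varphi'(\rho)$.
By~\eqref{eq:Gprime},
\[
G(v_0x)-G(v_0)=\beta(x-1)+\kappa\gamma(x),
\]
where $\gamma(1)=0$ and $\gamma'(x)=\tilde y(\tilde\mu^{-1}(1/x))$.
In particular $\gamma$ is uniformly bounded on $\Delta$.
For the second kind $\beta=\kappa\in[1,2]$.
For the first kind $\kappa\asymp(1-\rho)\varphi(\rho)$ and $\beta=\kappa\varphi(\rho)$, while $\varphi(\rho)\geq1$ and $(1-\rho)\varphi(\rho)^3\ll1$.
So in both cases
\begin{equation}\label{eq:kappa}
\lambda/m_0\ll\kappa\leq\beta\ll1,\qquad\beta^2\ll\kappa .
\end{equation}
In particular $(\log T)/m_0=o(\kappa)$.

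If $x\in\Delta$ and $|\xi-1|\leq\delta/4$, then the point $(k,m)$ given by~\eqref{eq:coords} lies in $W$.
Put $H(x,\xi)=(T-\Phi(k,m))/m$.
As $H(1,1)$ is negligible, Lemma~\ref{lem:saddle} gives, uniformly,
\begin{equation}\label{eq:H}
H(x,\xi)=\Lambda(\xi-1)+\log\xi-\beta(x-1)-\kappa\gamma(x)+o(\kappa).
\end{equation}
Thus $H=\Lambda(\xi-1)+O(1)$.
By Rouch\'e's theorem $H(x,\cdot)$ has a unique zero $\Xi(x)$, which is a real holomorphic function of $x$ and tends uniformly to $1$.
By Cauchy's estimate $\partial H/\partial\xi=\Lambda+O(1)$ for $|\xi-1|\leq\delta/8$.
Since $H$ is negligible at solutions, the mean value theorem gives (1).

From~\eqref{eq:kappa} and~\eqref{eq:H} we get $\Xi-1\ll\beta/\Lambda$, and therefore $\log\Xi=\Xi-1+o(\kappa)$.
Substituting this into~\eqref{eq:H} yields
\[
\frac{(\Lambda+1)(\Xi(x)-1)-\beta(x-1)}{\kappa}=\gamma(x)+o(1).
\]
The left side has the form required in (2).
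Pass to a subsequence along which $\tau_0$ converges in $[-\infty,+\infty]$.
Then $\gamma$ converges uniformly to a function $\gamma_\infty$.

If the limit of $\tau_0$ is infinite, then by~\eqref{eq:limits} the function $\gamma_\infty$ is $\log x-x+1$ or $x-1-x\log x$.
Neither is algebraic.
If the limit is finite, then $v_0$ tends to some $v>0$, and $\gamma_\infty'$ is a non-constant affine function of $y=y(\tau)$, where $\mu(\tau)=1/(vx)$.
By~\eqref{eq:mu}, $e^y$ is a rational function of $x$ and $y$.
If $\gamma_\infty$ were algebraic, then $y$ would be a non-constant algebraic function of $x$, and so $e^y$ would be algebraic over $\CC(y)$.
This is impossible.
\end{proof}

\section{Auxiliary curves}

We now count the solutions on each of the two types of parametrization.

\begin{lemma}\label{lem:count.diag}
Let $M$ be a positive integer with $L=T/M\geq C_0\log T$.
Then the number $R$ of solutions with $M/2<m\leq M$ satisfies
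\[
R\ll L\log^2(3+M/L).
\]
\end{lemma}

\begin{proof}
Put $\ell=\log(3+M/L)\geq1$.
For a large absolute constant $C_1$ let
\[
E=\lceil C_1L\rceil,\qquad K=\lceil C_1\ell\rceil,\qquad B=\exp(2E\ell+3KL).
\]
Then $\log B\leq10C_1L\ell$, while $C_1^2L\ell\leq EK\leq B$.
For $m\in\cD_M$ and $0\leq j<E$ we have
\[
\left|\binom mj\right|\leq\binom{2M+E}{E}\leq\big(e(1+2M/E)\big)^E\leq e^{2E\ell}.
\]
Let $w$ be as in Lemma~\ref{lem:param.diag}.
The $EK$ functions $\binom mj e^{lw(m)}$ with $0\leq j<E$ and $0\leq l<K$ are bounded by $B$ on $|m-3M/4|<M/2$.
If $C_1$ is large, Lemma~\ref{lem:aux} applies to them with $\theta=1/2$.
We obtain a polynomial
\[
P(X,Y)=\sum_{l=0}^{d}p_l(X)Y^l,\qquad p_d\neq0,
\]
with $|P(m,e^{w(m)})|\leq1/2$ for $M/2\leq m\leq M$.
Here the $p_l$ are integer-valued polynomials of degree less than $E$, and $\sum_l|p_l|\leq B^3$ on $\cD_M$.
At each of our $R$ solutions $P(m,k)$ is an integer, and hence it is zero.
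So the function
\[
F(m)=\sum_{l=0}^dp_l(m)e^{-(d-l)w(m)}
\]
has $R$ distinct zeros in $(M/2,M]$.
Since $\Re w\geq0$, it is bounded by $B^3$ on $\cD_M$.

Next we find a point at which $F$ is not small.
Let $U=C_2\ell$, where the absolute constant $C_2\geq2$ is so large that $UL/2-1\geq\log(2B^3)$.
If $M<4UE$ then $R\leq M\ll L\ell$, and we are done.
Otherwise the interval $[M/(2U),M/U]$ contains at least $E$ integers.
One of them, say $m_*$, is not a root of $p_d$, so that $|p_d(m_*)|\geq1$.
By Lemma~\ref{lem:param.diag}(4) we have $e^{w(m_*)}\geq2B^3$, and hence $|F(m_*)|\geq1/2$.

The map $m\mapsto s=M/m-1/2$ sends $\cD_M$ conformally onto the half-plane $\Re s>0$.
It sends our zeros to points $s_1,\ldots,s_R\in[1/2,3/2]$, and it sends $m_*$ to a point $s_*\in[U-1/2,2U-1/2]$.
Dividing $F$ by the Blaschke product with zeros $s_1,\ldots,s_R$, we obtain
\[
\frac12\leq|F(m_*)|\leq B^3\prod_{j=1}^R\frac{s_*-s_j}{s_*+s_j}\leq B^3\Big(1-\frac1{2U+1}\Big)^R.
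\]
Therefore $R\leq(2U+1)\log(2B^3)\ll L\ell^2$.
\end{proof}

\begin{lemma}\label{lem:count.bulk}
For all $C\geq1$ and $\varepsilon>0$, the number of solutions with $k\leq T^C$ is $O_{C,\varepsilon}(T^\varepsilon)$.
\end{lemma}

\begin{proof}
We may assume that $\varepsilon<1/2$, and it is enough to prove the bound $O_{C,\varepsilon}(T^\varepsilon\log^2T)$.
At most $T^\varepsilon$ solutions have $k<T^\varepsilon$.
Split the others into $O_C(T^\varepsilon\log^2T)$ classes such that, within a class, $k$ and $m$ vary by a factor of at most $1+\delta/100$ and $k/m$ varies by a factor of at most $1+T^{-\varepsilon}$.
We claim that the size of a class is bounded in terms of $C$ and $\varepsilon$.

If not, there is a sequence $t\to\infty$ with classes whose sizes tend to infinity.
Choose $(k_0,m_0)$ in each of these classes and apply Lemma~\ref{lem:param.bulk}.
Let $(x_j,\xi_j)$ be the coordinates~\eqref{eq:coords} of the members of the class.
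Since the fractions $k/m$ are distinct,
\begin{equation}\label{eq:sep}
|x_j-1|\leq T^{-\varepsilon},\qquad|x_j-x_{j'}|\geq\frac1{4k_0m_0}\geq T^{-C-2}\quad\text{for }j\neq j'.
\end{equation}

The functions $k(x)=k_0x/\Xi(x)$ and $m(x)=m_0/\Xi(x)$ are bounded on $\Delta$ by $2T^C$ and $4T$.
Apply Lemma~\ref{lem:aux} to the $d^2$ functions $k(x)^am(x)^b$ with $0\leq a,b<d$, taking $B=T^{(C+2)d}$ and $\theta=4T^{-\varepsilon}/\delta$.
The hypotheses hold for large $T$ once $d$ is fixed with $\varepsilon\lfloor d^2/4\rfloor>4(C+2)d$.
We obtain a non-zero $P\in\ZZ[X,Y]$ of degree at most $2d$, with coefficients bounded by $B$, such that $|P(k(x_j),m(x_j))|\leq1/2$ for all $j$.
By Lemma~\ref{lem:param.bulk}(1), the value of $P$ at the $j$-th member of the class differs from this one by a negligible amount.
Being an integer, it is zero.

Put $\eta_j=\alpha_0+\alpha_1x_j+\alpha_2\xi_j$ and $\eta(x)=\alpha_0+\alpha_1x+\alpha_2\Xi(x)$.
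The points $(x_j,\eta_j)$ arise from the members of the class by a projective transformation.
So they are zeros of a non-zero polynomial $Q$ of degree at most $2d$, which we scale so that its largest coefficient has modulus $1$.
Let $q(x)=Q(x,\eta(x))$.
The function $\eta$ is uniformly bounded and $\eta_j-\eta(x_j)$ is negligible, so all values $q(x_j)$ are negligible.

Along a further subsequence $Q$ converges to a non-zero polynomial.
By Lemma~\ref{lem:param.bulk}(2), the function $q$ then converges uniformly on $\Delta$ to a holomorphic function $q_\infty$ which is not identically zero.
Fix $\nu\geq0$ with $q_\infty^{(\nu)}(1)\neq0$, and form the divided difference of $q$ at $\nu+1$ of the points $x_j$.
These points tend to $1$, so the divided difference tends to $q_\infty^{(\nu)}(1)/\nu!\neq0$.
But by~\eqref{eq:sep} it is also negligible.
This contradiction proves the claim.
\end{proof}

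Both main results follow by summing over dyadic ranges.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:rows}]
Sort the solutions into the ranges $M/2<m\leq M$, where $M=1,2,4,\ldots$.
If $M>T/(C_0\log T)$, then~\eqref{eq:size} gives $k\leq T^{2C_0}$.
By Lemma~\ref{lem:count.bulk}, all such ranges together contain $O_\varepsilon(T^\varepsilon)$ solutions.

Each of the other ranges contains at most $M$ solutions, and by Lemma~\ref{lem:count.diag} it contains $O((T/M)\log^2(3+M^2/T))$ solutions.
We use the first bound for $M\leq\sqrt T$ and the second for $M>\sqrt T$.
The total is
\[
\ll\sqrt T+\sqrt T\sum_{j\geq0}2^{-j}(j+1)^2\ll\sqrt T,
\]
which proves Theorem~\ref{thm:main}.

If a range contains a solution with $k+m\leq N$, then $T/M\leq2\log N$ by~\eqref{eq:size}.
Summing the second bound over these ranges gives $O((\log N)\log^2T)$, which proves Theorem~\ref{thm:rows}.
\end{proof}

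We close by indicating what limits the exponent.
For fixed $\varepsilon>0$, the proof shows that the solutions with $|\log m/\log T-1/2|\geq\varepsilon$ number $O(T^{1/2-\varepsilon'})$ for some $\varepsilon'>0$.
Any further power saving therefore depends only on the range in which $m$ and $\log k$ are both close to $\sqrt T$.
There our auxiliary polynomial needs at least $\log k$ coefficients, which is already about the number of available values of $m$.
We do not know how to save a power in that range.

\end{document}
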